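\documentclass[oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{mthm}{Theorem}
\renewcommand{\themthm}{\Alph{mthm}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}

\newcommand{\N}{\mathbb{N}}
\newcommand{\car}{\curvearrowright}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\br}{\mathbf{r}}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\Prob}{Prob}

\title{A direct proof of hyperfiniteness for group actions on trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kunnawalkam Elayavalli, Oyakawa, Shinko and Spaas proved that a countable group acting on a countable tree has a Borel hyperfinite boundary action, provided that stabilizers become constant along every ray. We give a short proof that uses no earlier result on equivalence relations. The finite subrelations are obtained by minimizing one explicit cost function. We also reprove their theorem on measure-hyperfiniteness, and improve its conclusion from Borel $2$-amenability to Borel amenability.
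\end{abstract}

\maketitle

\section{Introduction}

Many non-amenable groups act on their natural boundaries with Borel hyperfinite orbit equivalence relations. The subject begins with the theorem of Dougherty, Jackson and Kechris on tail equivalence \cite{DJK94}, which covers free groups. Later came cubulated hyperbolic groups \cite{HSS20}, all hyperbolic groups \cite{MS20} (see \cite{NV25} for a shorter proof), mapping class groups \cite{PS21} and acylindrically hyperbolic groups \cite{Oya24}.

This note gives an elementary proof of the following result of Kunnawalkam Elayavalli, Oyakawa, Shinko and Spaas \cite[Theorem A]{KEOSS24}, which applies in particular to acylindrical actions.

\begin{mthm}\label{mthm:A}
Let a countable group $G$ act on a countable tree $T$. If the stabilizer of each geodesic ray equals the stabilizer of one of its finite initial segments, then the orbit equivalence relation of $G \car \partial T$ is Borel hyperfinite.
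\end{mthm}

The proof in \cite{KEOSS24} shows that $G$ acts smoothly on the space of rays and applies \cite[Corollary 8.2]{DJK94} to the shift on the quotient space. It then returns to $\partial T$ using two bireducibilities and the closure of hyperfiniteness under Borel reduction. Most of the work lies in the cited corollary, which combines two theorems: tail equivalence relations are hypersmooth, and countable hypersmooth relations are hyperfinite \cite[Theorems 8.1 and 5.1]{DJK94}. Oyakawa's recent version for products of uniformly locally finite trees \cite{Oya26} takes the same route, with a theorem of Shinko, Weilacher and Yu \cite{SWY26} in place of \cite{DJK94}.

Here one minimization replaces both theorems of \cite{DJK94}, and no quotient space or reduction is needed. The hypothesis gives, for each $x \in \partial T$, a walk $x = x_0, x_1, x_2, \ldots$ in the orbit of $x$, such that any two walks in the same orbit merge. Regard $\partial T$ as a subset of $[0,1]$, and let $f_n(x)$ be the point $x_k$ that minimizes
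\[
    (\text{cost of walking from $x_0$ to $x_k$})
    \;+\; n\,\bigl|x_k - \limsup_i x_i\bigr|.
\]
The first term makes $f_n$ finite-to-one. As $n$ grows, the second term pushes the minimum past the point where two given walks merge, unless the $\limsup$ lies in the orbit, which is a trivial case. The finite equivalence relations are then read off from the fibers of the maps $f_n$.

Two ideas are borrowed. The way we use the hypothesis is the smoothness observation of \cite{KEOSS24}, written as an explicit choice of representatives. Steering by a canonical accumulation point goes back to \cite{DJK94}. Penalized minimization is familiar from variational analysis, as in \cite{Eke74}, but we know of no earlier use of it to prove hyperfiniteness.

A similar explicit choice also proves the second result of \cite{KEOSS24}, in a stronger form. The proof of Theorem \ref{mthm:A} does not depend on it.

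\begin{mthm}\label{mthm:B}
Let a countable group $G$ act on a countable tree $T$. If the stabilizer of each geodesic ray is uniformly coamenable (Definition \ref{uca}) in the stabilizer of one of its finite initial segments, then the orbit equivalence relation of $G \car \partial T$ is Borel amenable. In particular, it is Borel $2$-amenable and measure-hyperfinite.
\end{mthm}

The last sentence is the conclusion of \cite[Theorem B]{KEOSS24}.

\section{Preliminaries}

\subsection{Equivalence relations}
For a Borel action of a countable group $G$ on a standard Borel space $X$, we write $E_G^X$ for the relation of lying in the same orbit. It is \textbf{Borel hyperfinite} if it is the union of an increasing sequence of Borel equivalence relations with finite classes. Two sequences $(x_k)_{k \in \N}$ and $(y_k)_{k \in \N}$ are \textbf{tail equivalent} if there are $a, b \in \N$ with $x_{a+k} = y_{b+k}$ for all $k \in \N$.

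Every countable set from which we make choices carries a fixed enumeration, and ``first'' refers to that enumeration. Choosing the first element that satisfies a Borel condition defines a Borel map. We list $G$ as $g_1, g_2, \ldots$, with repetitions if $G$ is finite.

\subsection{Trees}
Let $G$ act by automorphisms on a tree $T$ with countable vertex set $V$. A \textbf{segment} is a finite path without repeated vertices, and a \textbf{(geodesic) ray} is a one-way infinite such path. We treat both as sequences of vertices, so their stabilizers are pointwise stabilizers. There are countably many segments, and the rays form a closed subset of $V^\N$. We write $\sigma \prec \bv$ when the ray $\bv$ begins with the segment $\sigma$. Since a ray has only one initial segment of each length,
\begin{equation}\label{eq:fix}
    \sigma \prec \bv \ \text{ and } \ \sigma \prec g\bv
    \quad\Longrightarrow\quad g \in \Stab(\sigma).
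\end{equation}

The \textbf{boundary} $\partial T$ is the set of tail equivalence classes $[\bv]$ of rays. Fix a base vertex. Each $x \in \partial T$ contains exactly one ray $\br_0(x)$ starting there, and this identifies $\partial T$ with a closed subset of $V^\N$. The map $\bv \mapsto [\bv]$ and the action $g[\bv] = [g\bv]$ are Borel. Let $\br_k(x)$ be $\br_0(x)$ with its first $k$ vertices deleted. For any $g$ and $x$, the rays $g\br_0(x)$ and $\br_0(gx)$ are tail equivalent, so there are $a, b \in \N$ with
\begin{equation}\label{eq:tail}
    g\,\br_{a+k}(x) = \br_{b+k}(gx) \qquad \text{for all } k \in \N.
\end{equation}

\section{Hyperfinite boundary actions}

\begin{lem}\label{walks}
Let a countable group $G$ act in a Borel way on a standard Borel space $X$. Suppose that there are Borel maps $x \mapsto x_k \in Gx$, for $k \in \N$, such that $(x_k)_k$ and $(y_k)_k$ are tail equivalent whenever $y \in Gx$. Then $E_G^X$ is Borel hyperfinite.
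\end{lem}

\begin{proof}
We may take $X$ to be a Borel subset of $[0,1]$ and, by prepending a term, assume that $x_0 = x$. The Borel function $L(x) = \limsup_k x_k \in [0,1]$ is constant on each orbit. For $y \in Gx$, let $c(x,y)$ be the least $i \ge 1$ with $g_i x = y$. For $n, k \in \N$, put
\[
    C_n^x(k) = \sum_{i<k} c(x_i, x_{i+1}) + n\,|x_k - L(x)|.
\]
Since $C_n^x(k) \ge k$, the function $C_n^x$ attains its minimum. Define a Borel map $f_n : X \to X$, with $f_n(x) \in Gx$, by
\[
    f_n(x) =
    \begin{cases}
        L(x) & \text{if } L(x) \in \{g_1 x, \ldots, g_n x\},\\
        x_k & \text{otherwise, where $k$ is the least minimizer of $C_n^x$.}
    \end{cases}
\]

\emph{Each $f_n$ is finite-to-one.} A minimizer $k$ satisfies $\sum_{i<k} c(x_i, x_{i+1}) \le C_n^x(0) \le n$. So in both cases $f_n(x) \in S_n x$, where $S_n$ is the finite set of products $g_{i_1} \cdots g_{i_m}$ with $m \ge 0$ and $i_1 + \cdots + i_m \le n$. Hence $f_n^{-1}(z) \subseteq S_n^{-1} z$ for every $z$.

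\emph{If $y \in Gx$, then $f_n(x) = f_n(y)$ for all large $n$.} Write $L = L(x) = L(y)$. If $L \in Gx$, then both sides are eventually $L$. Otherwise the second case of the definition always applies. Fix $a, b$ with $x_{a+k} = y_{b+k}$ for all $k$. The numbers $|x_k - L|$ are positive and have infimum $0$, so some $x_m$ is strictly closer to $L$ than each of $x_0, \ldots, x_{a-1}$. For large $n$ we then have $C_n^x(m) < C_n^x(k)$ for all $k < a$, so every minimizer of $C_n^x$ is at least $a$. Likewise, for large $n$ every minimizer of $C_n^y$ is at least $b$. But $C_n^x(a+k) - C_n^y(b+k)$ does not depend on $k$. The least minimizers are therefore $a+k$ and $b+k$ for the same $k$, and $f_n(x) = x_{a+k} = y_{b+k} = f_n(y)$.

Now define increasing Borel equivalence relations $E_n \subseteq E_G^X$ by
\[
    x \mathrel{E_n} y \iff f_m(x) = f_m(y) \text{ for all } m \ge n.
\]
Their classes are finite by the first claim, and their union is $E_G^X$ by the second.
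\end{proof}

To obtain Theorem \ref{mthm:A}, it remains to produce the sequences $(x_k)_k$.

\begin{thm}
Let a countable group $G$ act on a countable tree $T$, and assume that for each ray $\bv$ there is $\sigma \prec \bv$ with $\Stab(\sigma) = \Stab(\bv)$. Then $E_G^{\partial T}$ is Borel hyperfinite.
\end{thm}

\begin{proof}
For each ray $\bv$, some segment is extended by exactly one ray of the orbit $G\bv$. Indeed, if $\sigma$ is as in the hypothesis and $\sigma \prec g\bv$, then $g\bv = \bv$ by \eqref{eq:fix}. Take the first segment extended by exactly one ray of $G\bv$, and call that ray $\pi(\bv)$. The map $\pi$ is Borel, since its definition quantifies only over $G$ and over segments, and $\pi(g\bv) = \pi(\bv) \in G\bv$ for all $g$.

For $x \in \partial T$, put $x_k = [\pi(\br_k(x))] \in Gx$. By \eqref{eq:tail}, points in the same orbit receive tail equivalent sequences, so Lemma \ref{walks} applies.
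\end{proof}

\begin{eg}
For a free group acting on its Cayley tree, a boundary point $x$ is an infinite reduced word, and in Lemma \ref{walks} one can take $x_k$ to be $x$ with its first $k$ letters erased. More generally, the equivalence relation generated by a countable-to-one Borel map $U : X \to X$ has the form $E_G^X$ by the Feldman--Moore theorem \cite{FM77}. Taking $x_k = U^k(x)$ shows that it is Borel hyperfinite, which reproves the result of \cite{DJK94} used in \cite{KEOSS24}.
\end{eg}

\section{Amenable boundary actions}

For a countable set $A$, let $\Prob(A) \subseteq \ell^1(A)$ be the set of probability measures on $A$. If $\mu \in \Prob(G)$ and $z$ is a point of a $G$-set, we write $\mu z = \sum_g \mu(g)\delta_{gz}$.

The relation $E_G^X$ is \textbf{Borel amenable} if there are $q_n^x \in \Prob(Gx)$, with each $(x,y) \mapsto q_n^x(y)$ Borel on $E_G^X$, such that $\|q_n^x - q_n^{gx}\|_1 \to 0$ for all $x$ and $g$. \textbf{Borel $2$-amenability} is the weaker property in which one allows a double sequence and an iterated limit. By the Connes--Feldman--Weiss theorem \cite{CFW81} (see \cite[Proposition 2.13]{JKL02}), a Borel amenable relation is \textbf{measure-hyperfinite}: for every Borel probability measure on $X$, it is Borel hyperfinite on some conull Borel set.

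\begin{defn}[\cite{KEOSS24}]\label{uca}
A subgroup $K$ of a countable group $H$ is \textbf{uniformly coamenable} if, given a finite $S \subseteq H$ and $\varepsilon > 0$, some $\mu \in \Prob(H)$ satisfies $\|\mu z - \mu s z\|_1 < \varepsilon$ for all $s \in S$ and $z \in H/K$.
\end{defn}

By density, $\mu$ can be taken finitely supported with rational values. As in \cite[Section 4]{KEOSS24}, we choose the first such measure for each orbit, and we finish with the standard average along a ray. The added step is an average over accuracies. It gives a bound that is uniform over all rays, so that no second limit is needed. The following is Theorem \ref{mthm:B}.

\begin{thm}
Let a countable group $G$ act on a countable tree $T$, and assume that for each ray $\bv$ there is $\sigma \prec \bv$ with $\Stab(\bv)$ uniformly coamenable in $\Stab(\sigma)$. Then $E_G^{\partial T}$ is Borel amenable.
\end{thm}

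\begin{proof}
Let $|g|$ be the least value of $i_1 + \cdots + i_m$ over all expressions $g = g_{i_1}^{\pm1} \cdots g_{i_m}^{\pm1}$. This length is symmetric and subadditive, and its balls are finite.

Call a segment $\sigma$ \emph{good} for a ray $\bv$ if the set $O = \{\bw \in G\bv : \sigma \prec \bw\}$ is nonempty and, for each $j \ge 1$, some finitely supported rational-valued $\mu_j \in \Prob(G)$ satisfies
\begin{equation}\label{eq:reiter}
    \|\mu_j \bw - \mu_j s\bw\|_1 < 1/j
    \quad \text{for all $\bw \in O$ and $s \in \Stab(\sigma)$ with $|s| \le 2j$.}
\end{equation}
The segment in the hypothesis is good, because for it \eqref{eq:fix} gives $O = \Stab(\sigma)\bv \cong \Stab(\sigma)/\Stab(\bv)$. These conditions depend only on $G\bv$. They are Borel in $\bv$, since all quantifiers are countable and each norm is determined by finitely many equalities between translates of $\bv$.

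Take the first good $\sigma$, and then the first suitable $\mu_j$ for each $j$. These choices are constant on $G\bv$. Let $h = h(\bv)$ be the first element of least length with $\sigma \prec h\bv$, and for $n \ge 1$ put
\[
    p_n^{\bv} = \frac1n \sum_{j = |h|+n}^{|h|+2n-1} \mu_j h\bv \ \in \Prob(G\bv).
\]
We claim that
\begin{equation}\label{eq:uniform}
    \|p_n^{\bv} - p_n^{g\bv}\|_1 \le \frac{2|g|+1}{n}
    \qquad \text{for every ray $\bv$, whenever $n \ge |g|$.}
\end{equation}
Let $h' = h(g\bv)$. By minimality, $|h|$ and $|h'|$ differ by at most $|g|$, so at most $2|g|$ indices $j$ occur in just one of the two sums. The element $s = h'gh^{-1}$ takes $h\bv$ to $h'g\bv$, so it fixes $\sigma$ by \eqref{eq:fix}. If $j$ occurs in both sums, then $|s| \le 2|h| + 2|g| \le 2j$, and by \eqref{eq:reiter} the two terms with index $j$ differ by less than $1/j \le 1/n$. This proves \eqref{eq:uniform}.

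For $x \in \partial T$, let $q_n^x \in \Prob(Gx)$ be the pushforward of $\frac1n \sum_{k<n} p_n^{\br_k(x)}$ under $\bv \mapsto [\bv]$. It depends on $x$ in a Borel way. Given $g$, take $a, b$ as in \eqref{eq:tail}, and pair the term of index $a+k$ for $x$ with the term of index $b+k$ for $gx$. At most $2\max(a,b)$ terms are left unpaired, and \eqref{eq:uniform} applies to each pair. Hence for $n \ge |g|$,
\[
    \|q_n^x - q_n^{gx}\|_1 \le \frac{2|g| + 1 + 2\max(a,b)}{n} \longrightarrow 0. \qedhere
\]
\end{proof}

\begin{thebibliography}{KEOSS24}

\bibitem[CFW81]{CFW81}
A.~Connes, J.~Feldman and B.~Weiss, \emph{An amenable equivalence relation is generated by a single transformation}, Ergodic Theory Dynam. Systems \textbf{1} (1981), 431--450.

\bibitem[DJK94]{DJK94}
R.~Dougherty, S.~Jackson and A.~S. Kechris, \emph{The structure of hyperfinite Borel equivalence relations}, Trans. Amer. Math. Soc. \textbf{341} (1994), 193--225.

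\bibitem[Eke74]{Eke74}
I.~Ekeland, \emph{On the variational principle}, J. Math. Anal. Appl. \textbf{47} (1974), 324--353.

\bibitem[FM77]{FM77}
J.~Feldman and C.~C. Moore, \emph{Ergodic equivalence relations, cohomology, and von Neumann algebras. I}, Trans. Amer. Math. Soc. \textbf{234} (1977), 289--324.

\bibitem[HSS20]{HSS20}
J.~Huang, M.~Sabok and F.~Shinko, \emph{Hyperfiniteness of boundary actions of cubulated hyperbolic groups}, Ergodic Theory Dynam. Systems \textbf{40} (2020), 2453--2466.

\bibitem[JKL02]{JKL02}
S.~Jackson, A.~S. Kechris and A.~Louveau, \emph{Countable Borel equivalence relations}, J. Math. Log. \textbf{2} (2002), 1--80.

\bibitem[KEOSS24]{KEOSS24}
S.~Kunnawalkam Elayavalli, K.~Oyakawa, F.~Shinko and P.~Spaas, \emph{Hyperfiniteness for group actions on trees}, Proc. Amer. Math. Soc. \textbf{152} (2024), 3657--3664; arXiv:2307.10964.

\bibitem[MS20]{MS20}
T.~Marquis and M.~Sabok, \emph{Hyperfiniteness of boundary actions of hyperbolic groups}, Math. Ann. \textbf{377} (2020), 1129--1153.

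\bibitem[NV25]{NV25}
P.~Naryshkin and A.~Vaccaro, \emph{Hyperfiniteness and Borel asymptotic dimension of boundary actions of hyperbolic groups}, Math. Ann. \textbf{392} (2025), 197--208.

\bibitem[Oya24]{Oya24}
K.~Oyakawa, \emph{Hyperfiniteness of boundary actions of acylindrically hyperbolic groups}, Forum Math. Sigma \textbf{12} (2024), e32.

\bibitem[Oya26]{Oya26}
K.~Oyakawa, \emph{Borel complexity for product of trees and commuting partial maps}, arXiv:2609.34068 (2026).

\bibitem[PS21]{PS21}
P.~Przytycki and M.~Sabok, \emph{Unicorn paths and hyperfiniteness for the mapping class group}, Forum Math. Sigma \textbf{9} (2021), e36.

\bibitem[SWY26]{SWY26}
F.~Shinko, F.~Weilacher and J.~Yu, \emph{Hyperfiniteness of bounded-to-one actions of commutative monoids}, arXiv:2608.18439 (2026).

\end{thebibliography}

\end{document}
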